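\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{opr}{Definition}

\newcommand{\bbk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ah}{\mathfrak a}
\newcommand{\be}{\mathfrak b}
\newcommand{\ut}{\mathfrak u}
\newcommand{\te}{\mathfrak t}
\newcommand{\co}{\mathcal O}
\newcommand{\BA}{\mathbb A}
\newcommand{\qm}{{\q\langle m\rangle}}
\newcommand{\eps}{\epsilon}
\newcommand{\lb}{\lambda}
\newcommand{\dd}{\textsl{d}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Frac}{\operatorname{Frac}}
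\newcommand{\trdeg}{\operatorname{tr.deg}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Polynomiality criteria for the invariants of Takiff algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. Lie algebras and their modules are finite-dimensional, and Lie algebras need not be algebraic. The ring of {\it symmetric invariants\/} of a Lie algebra $\q$ is $\bbk[\q^*]^\q$. Its transcendence degree is at most the {\it index\/} $\ind\q$, the least dimension of a stabiliser in the coadjoint representation. For $m\ge1$, let $\qm=\q\otimes\bbk[\eps]/(\eps^{m+1})$ be the $m$-th {\it Takiff algebra\/} of $\q$, and let $\qm^u$ be the ideal $\eps\,\qm$. In this article, we determine exactly when the symmetric invariants of $\qm$ form a polynomial ring of Krull dimension $\ind\qm$, and when the $\qm^u$-invariants in $\bbk[\qm^*]$ form a polynomial ring.

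For semisimple $\q$, the polynomiality of $\bbk[\qm^*]^{\qm}$ is due to Takiff~\cite{T} if $m=1$, and to Ra\"is and Tauvel~\cite{RT} in general. Macedo and Savage~\cite{MS} treated truncated currents in several variables, and Arakawa and Premet~\cite{AP} treated certain centralisers of nilpotent elements. A theorem of Panyushev and Yakimova covers all these cases. Call an open subset {\it big\/} if its complement has codimension at least $2$. If $\bbk[\q^*]^\q$ is freely generated by homogeneous polynomials $f_1,\dots,f_r$, put
\[
 \pi=(f_1,\dots,f_r):\q^*\to\BA^r,\qquad \Omega=\{x\in\q^*\mid (\dd\pi)_x\text{ is onto}\}.
\]
By \cite[Theorem\,0.1]{PY20}, both $\bbk[\qm^*]^{\qm}$ and $\bbk[\qm^*]^{\qm^u}$ are polynomial rings if $\q$ is algebraic and
\begin{equation}\tag{H}\label{H}
 \bbk[\q^*]^\q\text{ is a polynomial ring of Krull dimension }\ind\q,\text{ and }\Omega\text{ is big.}
\end{equation}
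Our main result replaces \eqref{H} with a weaker condition, which is also necessary.

\begin{thm}\label{thm:A}
For any Lie algebra $\q$ of index $l$ and any $m\ge1$, the following are equivalent:
\begin{itemize}
\item[\sf (a)] $\bbk[\qm^*]^{\qm}$ is a polynomial ring of Krull dimension $\ind\qm=(m+1)l$;
\item[\sf (b)] $\bbk[\q^*]^\q$ is a polynomial ring of Krull dimension $l$, and $\pi(\Omega)$ is big in $\BA^l$.
\end{itemize}
If they hold, then the polynomials obtained from $f_1,\dots,f_l$ by the Ra\"is--Tauvel construction freely generate $\bbk[\qm^*]^{\qm}$.
\end{thm}

\noindent
In particular, {\sf (a)} does not depend on $m$. In fact, $\bbk[\eps]/(\eps^{m+1})$ can be replaced with any local Frobenius algebra other than $\bbk$ (Corollary~\ref{cl:frob}). The theorem applies to the contraction $\be\ltimes(\ut^-)^{\sf ab}$ of every simple Lie algebra, whereas \eqref{H} fails for it outside type $\mathsf A$. The condition on $\pi(\Omega)$ cannot be omitted, even if $\dim\q=3$.

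One may hope to delete the words on the Krull dimension from both {\sf (a)} and {\sf (b)}. The implication {\sf (a)}$\Rightarrow${\sf (b)} then remains true. So does its converse, if $\q$ is algebraic and has a polynomial ring of semi-invariants (Proposition~\ref{prop:semi}). In general, however, the converse fails: there is a Lie algebra with $\bbk[\q^*]^\q=\bbk$ none of whose Takiff algebras has a polynomial ring of symmetric invariants (Example~\ref{ex:krull}).

Our second result concerns $\qm^u$. Let $M$ be the $\bbk[\q^*]$-module of polynomial maps $\omega:\q^*\to\q$ such that $\omega(x)$ stabilises $x$ for all $x$. Jets of invariants are defined in Section~\ref{sect:takiff}.

\begin{thm}\label{thm:B}
Let $\q$ be any Lie algebra and $m\ge1$. Put $U=\bbk[\qm^*]^{\qm^u}$.
\begin{itemize}
\item[\sf (i)] $U$ is a polynomial ring if and only if $M$ is free and every element of $M$ is the linear part of an $m$-jet of an invariant with polynomial coefficients. For $m=1$, this just means that $M$ is free.
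\item[\sf (ii)] Suppose that $m>\frac12\dim\q$, or that $m\ge2$ and $\bbk[\q^*]^\q$ is a polynomial ring of Krull dimension $\ind\q$. Then $U$ is a polynomial ring if and only if \eqref{H} holds.
\item[\sf (iii)] For every $m$, there is a nilpotent $\q$ such that $U$ is a polynomial ring and $\bbk[\q^*]^\q$ is not.
\end{itemize}
\end{thm}

\noindent
Thus, for each fixed $m\ge2$, the two conclusions of \cite[Theorem\,0.1]{PY20} together are equivalent to \eqref{H}. By {\sf (iii)}, the bound $\frac12\dim\q$ cannot be replaced with a constant, although we do not claim that it is optimal.

The closest precedent for condition {\sf (b)} is due to Linshaw, Schwarz, and Song \cite[Section\,3]{LSS}. They consider a module over a {\it reductive\/} group with a polynomial ring of invariants. They prove that all jet invariants come from the quotient if and only if each codimension one stratum has a reduced component, which amounts to the bigness of $\pi(\Omega)$. We borrow from them the invariant $(Dp)^2/p$, where $Dp$ is the first derivative of an invariant $p$ along a jet. Sufficiency arguments of a similar kind, based on Igusa's lemma, appear in \cite{PY12,PY20}. The main new point in Theorem~\ref{thm:A} is that nothing is assumed in {\sf (a)} about $\q$ or about the generators. The invariants of $\qm$ may have full transcendence degree when those of $\q$ are trivial. To exclude this in the polynomial case, we let $\eps$ act on basic differential forms.

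{\sl\underline{Notation}.} If $H$ is a prime element of $\bbk[V]$, then $\co_H$ is the local ring of the divisor $\{H=0\}$ and $v_H$ is its valuation. The fraction field of a domain $R$ is $\Frac R$.

\section{Preliminaries on invariants and basic forms}\label{sect:prelim}

\noindent
Let $V$ be any $\q$-module. Put
\[
 S=\bbk[V],\qquad R=S^\q,\qquad s=\max_{x\in V}\dim \q x,\qquad l=l(V)=\dim V-s .
\]
Then $l(\q^*)=\ind\q$. We identify $\xi\in\q$ with the vector field $x\mapsto\xi x$. Differential forms have polynomial coefficients and are graded so that $\dd$ preserves degrees. A form is {\it horizontal\/} if its contraction with every $\xi\in\q$ is zero. It is {\it basic\/} if it is horizontal and invariant. The horizontal $1$-forms constitute a graded $S$-module $M$ of rank $l$, which is the module of the Introduction if $V=\q^*$.

Recall that if a connected graded algebra is a polynomial ring, then any homogeneous elements that are linearly independent modulo the decomposable ones can be completed to a system of free homogeneous generators.

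\begin{lm}\label{lm:basis}
{\sf (i)} Elements $\omega_1,\dots,\omega_l\in M$ form a basis of $M$ if and only if they are linearly independent on a big open subset of $V$.

{\sf (ii)} {\rm (cf.~\cite[Theorem\,1.1]{PPY})} If $f_1,\dots,f_l\in R$ are homogeneous and $\dd f_1,\dots,\dd f_l$ is a basis of $M$, then $R=\bbk[f_1,\dots,f_l]$.
\end{lm}
\begin{proof}
{\sf (i)} If the $\omega_i$ are independent on a big open subset, then each $\omega\in M$ is their combination with rational coefficients that have no poles. If they are dependent along $\{H=0\}$, then $\sum c_i\omega_i=H\omega$ for some $\omega\in M$ and some $c_i\in S$ not all divisible by $H$. Hence they do not form a basis.

{\sf (ii)} Let $g\in R$ be homogeneous of positive degree. Then $\dd g=\sum c_i\,\dd f_i$ with unique $c_i\in S$. The $c_i$ are therefore invariants, and their degrees are less than $\deg g$. Contract with the Euler vector field and use induction.
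\end{proof}

For the rest of the section, $R=\bbk[f_1,\dots,f_r]$ is a graded polynomial ring, and $\pi$ and $\Omega$ are defined as in the Introduction. The map $\pi|_\Omega$ is smooth, so $\pi(\Omega)$ is open. Let $p$ be a prime element of $R$. A prime factor $H$ of $p$ in $S$ is said to be {\it dominant\/} if $HS\cap R=pR$. In that case, $v_H=v_H(p)\cdot v_p$ on $\Frac R$.

\begin{lm}\label{lm:dom}
{\sf (i)} There is $q\in R\setminus pR$ such that $v_H(q)\ge v_H(p)$ for all non-dominant factors $H$ of $p$. At least one factor of $p$ is dominant.

{\sf (ii)} Let $H$ be a dominant factor of multiplicity $e$, and number the $f_i$ so that $p$ involves $f_1$. Then the polynomial forms $H^{1-e}\dd p,\dd f_2,\dots,\dd f_r$ are linearly independent at a generic point of $\{H=0\}$.

{\sf (iii)} $\pi(\Omega)$ is big if and only if every prime $p\in R$ has a dominant factor of multiplicity one. This is the case if $\Omega$ is big.
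\end{lm}
\begin{proof}
{\sf (i)} For each non-dominant factor $H$, choose $q_H\in (HS\cap R)\setminus pR$, and put $q=\prod q_H^{v_H(p)}$. If no factor were dominant, then $q/p$ would be a polynomial invariant, contrary to $q\notin pR$.

{\sf (ii)} The functions $f_2,\dots,f_r$ are algebraically independent modulo $p$, hence on $\{H=0\}$. So their differentials remain independent after restriction to this divisor. The form $H^{1-e}\dd p$ is congruent modulo $H$ to $e(p/H^e)\,\dd H$, which is conormal to the divisor and generically non-zero on it.

{\sf (iii)} If $e=1$ in {\sf (ii)}, then $\{H=0\}$ meets $\Omega$, and $\pi(\Omega)$ meets $\{p=0\}$. Conversely, suppose that $\pi(\Omega)$ meets $\{p=0\}$. By smoothness, the preimage of $\{p=0\}$ in $\Omega$ is reduced and each of its components dominates $\{p=0\}$. Finally, a big $\Omega$ meets every divisor $\pi^{-1}(\{p=0\})$.
\end{proof}

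The next lemma is an analogue of results of Solomon~\cite{So} for reflection groups and of Brion~\cite{Br} for reductive groups. It requires no condition on $\Omega$.

\begin{lm}\label{lm:solomon}
If $r=l$, then $\bbk(V)^\q=\Frac R$, and every basic $k$-form is an $R$-linear combination of the forms $\dd f_{i_1}\wedge\dots\wedge\dd f_{i_k}$.
\end{lm}
\begin{proof}
The $\dd f_i$ form a basis of $\bbk(V)\otimes_S M$. Hence any $c\in\bbk(V)^\q$ is algebraic over $\Frac R$, and $bc$ is integral over $R$ for some non-zero $b\in R$. Then $bc\in S$, and so $bc\in R$.

A basic $k$-form is a combination of the stated forms with rational coefficients. These are unique, hence invariant, hence in $\Frac R$. Fix a prime $p\in R$ and take $H$ and $e$ as in Lemma~\ref{lm:dom}{\sf (ii)}. Expand the form in exterior products of $\dd p,\dd f_2,\dots,\dd f_l$. By that lemma, each coefficient $c\in\Frac R$ satisfies $e\,v_p(c)=v_H(c)\ge 1-e$. Thus $v_p(c)\ge0$, and the original coefficients have no pole along $p$ either.
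\end{proof}

\section{Symmetric invariants of Takiff algebras}\label{sect:takiff}

\noindent
Let $A$ be a finite-dimensional commutative local algebra with maximal ideal $\m\ne0$. The Lie algebra $\q_A=\q\otimes A$ acts on $V_A=V\otimes A$. Put
\[
 R_A=\bbk[V_A]^{\q_A},\qquad U_A=\bbk[V_A]^{\q\otimes\m}.
\]
We write a point of $V_A$ as $x_0+y$ with $x_0\in V$ and $y\in V\otimes\m$. The projection to $x_0$ embeds $S$ into $U_A$, and $R$ into $R_A$. The affine spaces $x_0+V\otimes\m$ will be called {\it fibres}.

The minors of order $s+1$ of the matrix formed by the vector fields $\xi\in\q$ vanish identically, hence also at the points of $V_A$. At a generic point $x\in V_A$, some minor of order $s$ is invertible. So $\q_Ax$ is a free $A$-module of rank $s$, and
\begin{equation}\label{eq:rank}
 l(V_A)=l\dim A,\qquad \dim(\q\otimes\m)x=s\dim\m .
\end{equation}

Each $f\in S$ extends to a map $f_A:V_A\to A$ whose differential at any point is $A$-linear. For $\lb\in A^*$, put $f^\lb=\lb\circ f_A$. Then $f^\lb\in R_A$ whenever $f\in R$. If $A$ is Frobenius, that is, $A^*\simeq A$ as $A$-modules, then $(\q^*)_A$ is the coadjoint module of $\q_A$. For $A=\bbk[\eps]/(\eps^{m+1})$, we have $\q_A=\qm$, and the coefficients of $f_A$ are the Ra\"is--Tauvel polynomials of~\cite{RT}.

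We first describe the invariants at the generic point of a divisor. Let $\co$ be either $\bbk(V)$ or one of the rings $\co_H$. Let $\co[[y]]$ be the ring of power series $\phi(x;y)$ in $y\in V$ whose coefficients are functions of $x$ belonging to $\co$, and let $I$ be the ideal of series without constant term. The Taylor expansion $g(x)\mapsto g(x+y)$ turns a vector field $\theta$ with coefficients in $\co$ into an $\co$-linear derivation $\tilde\theta$ of $\co[[y]]$. This operation preserves brackets. For $\xi\in\q$, the derivation $\tilde\xi$ is differentiation in $y$ along $\xi(x+y)$.

\begin{opr}
A series $\phi\in I$ is a {\it formal invariant\/} if $\tilde\xi\phi=0$ for all $\xi\in\q$. It is a {\it $k$-jet of an invariant} ($k\ge1$) if $\tilde\xi\phi\in I^k$ for all $\xi\in\q$.
\end{opr}

\noindent
In both cases, the part of $\phi$ that is linear in $y$ is an element of $\co\otimes_SM$. For $\phi\in I$ and $\lb\in\m^*$, define $\phi^\lb\in\co[V\otimes\m]$ by $\phi^\lb(x_0+y)=\lb(\phi(x_0;y))$.

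\begin{lm}\label{lm:local}
{\sf (i)} There are formal invariants $\phi_1,\dots,\phi_l$ whose linear parts form a basis of $\co\otimes_SM$.

{\sf (ii)} Every $k$-jet of an invariant is congruent to a formal invariant modulo $I^{k+1}$.

{\sf (iii)} For any $\phi_i$ as in {\sf (i)}, the $\co$-algebra $\co\otimes_SU_A$ is freely generated by the $\phi_i^\lb$, where $\lb$ runs over a basis of $\m^*$.
\end{lm}
\begin{proof}
{\sf (i)} Consider the vector fields with coefficients in $\co$ that lie in the $\bbk(V)$-span of $\q$. They form a direct summand of $\co\otimes V$ of rank $s$, which is closed under brackets and has annihilator $\co\otimes_SM$. For suitable linear coordinates $z_1,\dots,z_s,u_1,\dots,u_l$, it has a basis $\theta_1,\dots,\theta_s$ with $\theta_jz_k=\delta_{jk}$. The $\theta_j$ commute, since their brackets lie in the same summand and kill all $z_k$. Regarding $z_j$ and $u_i$ as coordinates of $y$, put
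\[
 \phi_i=\sum_{\alpha\in\mathbb N^s}\frac{(-z)^\alpha}{\alpha!}\,\tilde\theta^\alpha(u_i).
\]
This series is killed by all $\tilde\theta_j$, and its linear part is $u_i-\sum_j\theta_j(u_i)z_j$. This proves {\sf (i)}.

{\sf (ii)} For any $\phi_i$ as in {\sf (i)}, the series $\phi_1,\dots,\phi_l,z_1,\dots,z_s$ are formal coordinates in which $\tilde\theta_j=\partial/\partial z_j$. Over $\bbk(V)[[y]]$, each $\tilde\theta_j$ is a combination of the $\tilde\xi$. So a $k$-jet $\Phi$ satisfies $\partial\Phi/\partial z_j\in I^k$, and its terms of degree at most $k$ involve the $\phi_i$ only.

{\sf (iii)} Since $\m$ is nilpotent, a formal change of coordinates induces a polynomial automorphism of $V\otimes\m$ over $\co$. Hence the $\phi_i^\lb$ and the $z_j^\lb$ freely generate $\co[V\otimes\m]$. An element $\xi\otimes a\in\q\otimes\m$ acts $\co$-linearly and sends $\phi_i^\lb$ to $\lb(a\,\tilde\xi\phi_i)=0$. Thus it is a combination of the $s\dim\m$ derivations $\partial/\partial z_j^\lb$. By \eqref{eq:rank}, these elements span all of the $\partial/\partial z_j^\lb$ over the fraction field.
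\end{proof}

We can now prove the main result, for an arbitrary module $V$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{itemize}
\item[\sf (i)] If $R_A$ is a polynomial ring, of any Krull dimension, then $R$ is a polynomial ring and $\pi(\Omega)$ is big.
\item[\sf (ii)] If $R_A$ is a polynomial ring of Krull dimension $l\dim A$, then $R$ has Krull dimension $l$.
\item[\sf (iii)] If $R=\bbk[f_1,\dots,f_l]$ is a polynomial ring of Krull dimension $l$ and $\pi(\Omega)$ is big, then $R_A$ is freely generated by the $f_i^\lb$, where $\lb$ runs over a basis of $A^*$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (i)} Restriction to $V\subset V_A$ is a graded retraction of $R_A$ onto $R$. Hence minimal homogeneous generators $f_1,\dots,f_r$ of $R$ are linearly independent modulo the decomposable elements of $R_A$. It follows that $R$ is a polynomial ring, and that $R_A$ is a polynomial ring over $R$.

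Assume that $\pi(\Omega)$ is not big. By Lemma~\ref{lm:dom}, there is a prime $p\in R$ all of whose dominant factors are multiple. Take $q$ as in Lemma~\ref{lm:dom}{\sf (i)}, and a non-zero $\lb\in A^*$ that vanishes on $\bbk+\m^2$. Then
\[
 p^\lb(x_0+y)=(\dd p)_{x_0}\bigl((1\otimes\lb)y\bigr).
\]
For a dominant factor $H$ of multiplicity $e\ge2$, the square $(p^\lb)^2$ is divisible by $H^{2e-2}$, hence by $H^e$. So $p$ divides $q(p^\lb)^2$ in $\bbk[V_A]$, and the quotient is invariant. But $p$ is prime in $R_A$ and does not divide $q$. Hence $p$ divides $p^\lb$. This is impossible, since $p^\lb$ is non-zero and its degree in $x_0$ is less than $\deg p$.

{\sf (ii)} By {\sf (i)}, $R=\bbk[f_1,\dots,f_r]$. If $x_0\in\Omega$, then the differential of $\pi_A:V_A\to A^r$ at $x_0+y$ is $A$-linear and onto modulo $\m$, hence onto. Therefore the $f_i^\lb$, with $\lb$ in a basis of $A^*$, freely generate a graded subalgebra $B\subset R_A$ of Krull dimension $r\dim A$. It suffices to prove that $B=R_A$. Assume the contrary, and let $d$ be the least degree in which these algebras differ.

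Let $A$ act on $1$-forms on $V_A$ by $(a\omega)_x(u)=\omega_x(au)$. This action preserves horizontal forms, since the spaces $\q_Ax$ are $A$-submodules. It commutes with $\q_A$, which acts $A$-linearly. Thus the space $\mathcal B$ of basic $1$-forms of degree $d$ is an $A$-module. Let $\mathcal C\subset\mathcal B$ be the part of degree $d$ of $\sum B\,\dd f_i^\lb$. We have $a\,\dd f_i^\lb=\dd f_i^{a\lb}$, where $(a\lb)(b)=\lb(ab)$. So $\mathcal C$ is a direct sum of copies of the injective $A$-module $A^*$. Consequently,
\[
 \mathcal B=\mathcal C\oplus\mathcal D\quad\text{for some $A$-submodule }\mathcal D .
\]
By \eqref{eq:rank}, Lemma~\ref{lm:solomon} applies to the $\q_A$-module $V_A$. Together with the minimality of $d$, it shows that every element of $\mathcal B$ has the form $\dd G-\beta$, where $G\in R_A$ has degree $d$ and $\beta\in\mathcal C$. Moreover, $\dd G\in\mathcal C$ if and only if $G\in B$, as one sees by contracting with the Euler vector field. Hence $\mathcal D\ne0$. Choose a non-zero element $\gamma=\dd G-\beta$ of $\mathcal D$ with $\m\gamma=0$. Then $G\notin B$.

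The equality $\m\gamma=0$ means that $\gamma$ vanishes on $V\otimes\m$. So $\beta$ and $\dd G$ have the same restriction to every fibre. Write $\beta=\pi_A^*\beta'$, where $\beta'$ is a form on $A^r$. For $x_0\in\Omega$, the map $\pi_A$ restricts to a submersion from $x_0+V\otimes\m$ to $\pi(x_0)+\m^{\oplus r}$. Hence $\beta'$ is closed on the fibres of $A^r\to\bbk^r$ over the dense set $\pi(\Omega)$, and so on all of them. By the polynomial Poincar\'e lemma with parameters, $\beta'$ agrees on these fibres with the differential of a polynomial on $A^r$. Let $b\in B$ be the pull-back of that polynomial. Then $G-b$ is constant on the fibres of $V_A\to V$, whence $G-b\in S\cap R_A=R\subset B$. This contradicts $G\notin B$.

{\sf (iii)} Put $\phi_i=f_i(x+y)-f_i(x)$, and identify $\m^*$ with the forms on $A$ that vanish at $1$. Then $\phi_i^\lb=f_i^\lb$ for $\lb\in\m^*$. Let $G\in R_A$. By Lemma~\ref{lm:local} with $\co=\bbk(V)$, $G$ is a polynomial in the $f_i^\lb$, for $\lb$ in a basis of $\m^*$, with unique coefficients in $\bbk(V)$. Applying $\q\otimes1$, we see that these coefficients lie in $\bbk(V)^\q=\Frac R$.

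Given a prime $p\in R$, choose a dominant factor $H$ of multiplicity one. By Lemma~\ref{lm:dom}{\sf (ii)}, the $\dd f_i$ form a basis of $\co_H\otimes_SM$. Lemma~\ref{lm:local} with $\co=\co_H$ now shows that the coefficients lie in $\co_H$, so they have no pole along $p$. Hence they lie in $R$. Algebraic independence was shown in the proof of {\sf (ii)}.
\end{proof}

Taking $V=\q^*$, we obtain Theorem~\ref{thm:A} in the following stronger form.

\begin{cl}\label{cl:frob}
Let $A\ne\bbk$ be a commutative local Frobenius algebra. The symmetric invariants of $\q\otimes A$ form a polynomial ring of Krull dimension $\ind(\q\otimes A)$ if and only if $\q$ satisfies condition {\sf (b)} of Theorem~\ref{thm:A}. In particular, if this holds for one such $A$, then it holds for all.
\end{cl}

\section{Invariants of the nilpotent ideal}\label{sect:ideal}

\noindent
Now let $A=\bbk[\eps]/(\eps^{m+1})$ and $U=U_A$. A point of $V_A$ is written as $\sum_{j=0}^mx_j\eps^j$. Giving the coordinates of $x_j$ the {\it weight\/} $j$, we obtain a second grading on $U$ and on $R_A$. For $\phi\in I$, let $\phi^j$ be the coefficient of $\eps^j$ in $\phi(x_0;x_1\eps+\dots+x_m\eps^m)$. It has weight $j$ and depends only on $\phi$ modulo $I^{j+1}$. If $\omega$ is the linear part of $\phi$, then
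\begin{equation}\label{eq:lead}
 \phi^j=\omega(x_0;x_j)+(\text{terms in }x_0,\dots,x_{j-1}).
\end{equation}
Consider the following condition, which is akin to the formal integrability in Malgrange's singular Frobenius theorem~\cite{Ma}:
\begin{itemize}
\item[$(\ast_m)$] $M$ is free, and each element of $M$ is the linear part of an $m$-jet of an invariant that belongs to $S[y]$.
\end{itemize}
It is enough to check the second requirement on a basis of $M$, and it is automatic for $m=1$.

\begin{thm}\label{thm:ideal}
The algebra $U$ is a polynomial ring if and only if $(\ast_m)$ holds. In that case, let $\Phi_1,\dots,\Phi_l\in S[y]$ be $m$-jets whose linear parts form a basis of $M$. Then $U$ is freely generated over $S$ by the $\Phi_i^j$ with $1\le j\le m$.
\end{thm}
\begin{proof}
Suppose that such $\Phi_i$ exist. By Lemma~\ref{lm:local}{\sf (ii),\,(iii)}, the $\Phi_i^j$ freely generate $\co\otimes_SU$ for every $\co$. Since $S=\bigcap_H\co_H$, they freely generate $U$ over $S$.

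Conversely, suppose that $U$ is a polynomial ring. Its part of weight zero is $S$, so $U$ is freely generated over $S$ by elements that are homogeneous of positive weight. Compare these with the generators $\phi_i^j$ of $\co\otimes_SU$ given by Lemma~\ref{lm:local}. We find that there are exactly $l$ generators $\eta_1^j,\dots,\eta_l^j$ of each weight $j=1,\dots,m$. Moreover, modulo products of generators of lower weight, they are obtained from $\phi_1^j,\dots,\phi_l^j$ by a matrix in $GL_l(\co)$. By \eqref{eq:lead}, the terms of the $\eta_i^j$ that involve $x_j$ are therefore given by polynomial $1$-forms which form a basis of $\co\otimes_SM$. As $\co$ is arbitrary, these forms are a basis of $M$. Thus $M$ is free. After a change by matrices in $GL_l(S)$, we may assume that
\[
 \eta_i^j=\omega_i(x_0;x_j)+(\text{terms in }x_0,\dots,x_{j-1})
\]
for a single basis $\omega_1,\dots,\omega_l$ of $M$.

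We construct $k$-jets in $S[y]$ with linear parts $\omega_i$ by induction on $k\le m$, starting with the $\omega_i$ themselves. Let $k\ge2$, and let $\Phi_1,\dots,\Phi_l\in S[y]$ be such $(k-1)$-jets, of degree less than $k$ in $y$. Fix $\co$. By Lemma~\ref{lm:local}{\sf (ii)}, there are formal invariants
\[
 \phi_i\equiv\Phi_i+\Psi_i \pmod{I^{k+1}},
\]
where $\Psi_i\in\co[y]$ is homogeneous of degree $k$. The element $\eta_i^k-\phi_i^k$ of $\co\otimes_SU$ has weight $k$ and does not involve $x_k$. Hence it is a polynomial over $\co$ in the $\phi_h^j=\Phi_h^j$ with $j<k$. Let $P_i(\Phi_1^1,\dots,\Phi_l^1)$ be the sum of its terms that involve only the $\Phi_h^1$. Then $P_i$ is a form of degree $k$. Replacing $\phi_i$ with $\phi_i+P_i(\phi_1,\dots,\phi_l)$, we may assume that $P_i=0$. This gives
\begin{equation}\label{eq:psi}
 \eta_i^k-\Phi_i^k-\Psi_i(x_0;x_1)\in J,
\end{equation}
where $J$ is the ideal of $\bbk(V)[\Phi_h^j\mid j<k]$ generated by the $\Phi_h^j$ with $2\le j<k$.

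By \eqref{eq:lead}, these generators of $J$ are algebraically independent over $\bbk(V)[x_1]$, a ring that contains the $\Phi_h^1$. Hence $J\cap\bbk(V)[x_1]=0$, and \eqref{eq:psi} determines $\Psi_i$ independently of $\co$. So the coefficients of $\Psi_i$ lie in $\bigcap_H\co_H=S$, and $\Phi_i+\Psi_i$ is the required $k$-jet.
\end{proof}

Condition \eqref{H} makes sense for any $V$, with $l$ in place of $\ind\q$. By Lemma~\ref{lm:basis}, it says that $M$ has a basis consisting of differentials of homogeneous invariants. It therefore implies $(\ast_m)$ for all $m$. Here is the converse.

\begin{prop}\label{prop:H}
Suppose that $(\ast_m)$ holds, and let $\omega_1,\dots,\omega_l$ be a homogeneous basis of $M$, of degrees $d_1,\dots,d_l$. Then \eqref{H} holds in each of the following cases:
\begin{itemize}
\item[\sf (i)] $m\ge d_i$ for all $i$;
\item[\sf (ii)] $V=\q^*$ and $m>\frac12\dim\q$;
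\item[\sf (iii)] $m\ge2$ and $R$ is a polynomial ring of Krull dimension $l$.
\end{itemize}
\end{prop}
\begin{proof}
Put $\Theta=\omega_1\wedge\dots\wedge\omega_l$. By Lemma~\ref{lm:basis}, $\Theta$ does not vanish along any divisor.

{\sf (i)} The derivations $\tilde\xi$ preserve the total degree in $x$ and $y$. So $\omega_i$ is the linear part of an $m$-jet $\Phi$ that is homogeneous of total degree $d_i\le m$. Then $\tilde\xi\Phi$ has total degree $d_i$ and lies in $I^m$, hence it does not depend on $x$. It vanishes for $x=-y$, because $\xi(x+y)=0$ there. Thus $\tilde\xi\Phi=0$ for all $\xi$. Written in the variables $x$ and $x+y$, the polynomial $\Phi$ is therefore a sum $\sum_\nu c_\nu(x)g_\nu(x+y)$ with $g_\nu\in R$. Hence $\omega_i=\sum c_\nu\,\dd g_\nu$. So the free graded module $M$ is generated by differentials of homogeneous invariants, and a basis can be chosen among them.

{\sf (ii)} We may assume that $l\ge1$. For $x\in\q^*$, take the $(s/2)$-th exterior power of the form $x([\ ,\ ])$. This defines a non-zero polynomial map $\q^*\to\bigwedge^s\q^*\simeq\bigwedge^l\q$ of degree $s/2$. Its generic value spans the top exterior power of the stabiliser of $x$, so it is a polynomial multiple of $\Theta$. Hence $\sum(d_i-1)\le s/2$, cf.~\cite{OV}. It follows that $d_i\le 1+s/2\le(\dim\q+1)/2\le m$, and {\sf (i)} applies.

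{\sf (iii)} Let $\omega(x;y)+\frac12\kappa(x;y,y)+\cdots$ be a $2$-jet in $S[y]$, with $\kappa$ symmetric and bilinear in its last two arguments. The defining condition reads
\[
 \omega(x;\xi x)=0,\qquad \omega(x;\xi y)+\kappa(x;y,\xi x)=0 .
\]
For $u\in V$, put $\nabla_u\omega=\partial_u\omega-\kappa(x;u,\cdot)$, where $\partial_u$ differentiates the coefficients. Differentiating the first equation along $u$ and using the second, we get $\nabla_u\omega\in M$. The second equation also shows that the Lie derivative of $\omega$ along $\xi$ is $\nabla_{\xi x}\omega$. Thus $\q$ maps $M$ into $S_+M$, where $S_+$ is the maximal graded ideal of $S$. The action preserves degrees, so the matrix of $\xi$ in the basis $\{\omega_i\}$ has zero diagonal. Consequently, $\Theta$ is basic. By Lemma~\ref{lm:solomon}, it is a polynomial multiple of $\dd f_1\wedge\dots\wedge\dd f_l$. Hence $\Omega$ is big.
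\end{proof}

\noindent
This proves parts {\sf (i)} and {\sf (ii)} of Theorem~\ref{thm:B}. Part {\sf (iii)} is Example~\ref{ex:jets} below.

\section{Examples and rings of semi-invariants}\label{sect:ex}

\begin{ex}
The following is a coadjoint version of a torus action studied in \cite[Section\,3]{LSS}. For coprime positive integers $a$ and $b$, let $\q$ have a basis $h,e_1,e_2$ with $[h,e_1]=be_1$, $[h,e_2]=-ae_2$, and $[e_1,e_2]=0$. Then $\ind\q=1$ and $\bbk[\q^*]^\q=\bbk[e_1^ae_2^b]$. The set $\Omega$ is big if and only if $a=b=1$, while $\pi(\Omega)$ is big if and only if $\min(a,b)=1$. The module $M$ is free, with basis $ae_2\,\dd e_1+be_1\,\dd e_2$. Therefore:
\begin{itemize}
\item $\bbk[\qm^*]^{\qm}$ is a polynomial ring if and only if $\min(a,b)=1$;
\item $\bbk[\qm^*]^{\qm^u}$ is a polynomial ring if and only if $m=1$ or $a=b=1$.
\end{itemize}
\end{ex}

\begin{ex}
Let $\g=\be\oplus\ut^-$ be simple of rank $l$, with $\be$ a Borel subalgebra, and let $\q=\be\ltimes(\ut^-)^{\sf ab}$ be Feigin's contraction. We use the following facts from \cite[Sections\,3,\,4]{PY12}. One has $\ind\q=l$ and $\q^*\simeq\ut\oplus\be^-$. The ring $\bbk[\q^*]^\q$ is freely generated by the functions $(u,\eta)\mapsto\langle P_i(u),\eta\rangle$, $1\le i\le l$. Here $\langle\ ,\ \rangle$ is the Killing form, and the maps $P_i:\ut\to\ut$ have linearly independent values at a regular nilpotent element $e$. The set $\Omega$ is big if and only if $\g$ is of type $\mathsf A$.

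It follows that $\pi$ maps $\{e\}\times\be^-$ linearly onto $\BA^l$, so that $\pi(\Omega)=\BA^l$. Hence $\bbk[\qm^*]^{\qm}$ is a polynomial ring for {\bf all} simple $\g$ and all $m$. This covers the cases left aside in \cite[Example\,4.4]{PY20}. By contrast, for $m\ge2$, the algebra $\bbk[\qm^*]^{\qm^u}$ is a polynomial ring only in type $\mathsf A$.
\end{ex}

For many Lie algebras, the symmetric invariants have transcendence degree less than the index, but the semi-invariants generate a polynomial ring. The criterion then remains valid. This includes the seaweed subalgebras in types $\mathsf A$ and $\mathsf C$, by~\cite{J}.

\begin{prop}\label{prop:semi}
Let $Q$ be a connected linear algebraic group with Lie algebra $\q$, and let $V$ be a $Q$-module. Suppose that the semi-invariants of $Q$ in $S$ generate a polynomial ring. Then $R_A$ is a polynomial ring if and only if $R$ is a polynomial ring and $\pi(\Omega)$ is big.
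\end{prop}
\begin{proof}
By Theorem~\ref{thm:main}{\sf (i)}, only sufficiency needs a proof. Let $Q'$ be the common kernel of all characters of $Q$. It is connected and has no non-trivial characters, and $T=Q/Q'$ is a torus. By assumption, $S^{Q'}=\bbk[h_1,\dots,h_n]$, where the $h_i$ are algebraically independent homogeneous eigenvectors of $T$. Prime factors of $Q'$-invariants are $Q'$-invariant. Hence the primes of $S^{Q'}$ remain prime in $S$, and $\bbk(V)^{Q'}=\Frac S^{Q'}$. By Rosenlicht's theorem, $n$ is the codimension of a generic $Q'$-orbit. So Theorem~\ref{thm:main}{\sf (iii)} applies to $\q'$ and gives $\bbk[V_A]^{\q'_A}=\bbk[h_i^\lb]$.

Let $E$ be the $T$-module whose coordinates are those $h_i$ that occur in some $T$-invariant monomial. Since $h_i^\lb$ has the same $T$-weight as $h_i$, we have $R=\bbk[E]^{\te}$ and $R_A=\bbk[E_A]^{\te_A}$. Some invariant monomial involves all coordinates of $E$. So every invariant Laurent monomial on $E$ is a ratio of invariant monomials, and $\trdeg R=l(E)$. Finally, a prime of $R$ has the same factors, with the same multiplicities, in $\bbk[E]$ and in $S$, and the same factors are dominant. Hence the condition of Lemma~\ref{lm:dom}{\sf (iii)} holds for $E$, and Theorem~\ref{thm:main}{\sf (iii)} applies to the $\te$-module $E$.
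\end{proof}

\section{On the remaining assumptions}\label{sect:sharp}

\noindent
We conclude with two counterexamples. Both start from a non-linear locally nilpotent derivation, of the type used by Winkelmann~\cite{W} and Roberts~\cite{Ro}. We make it linear by adding variables, in the spirit of A'Campo-Neuen~\cite{A}.

Let $W\ne0$ be a vector space, let $P$ be the space of polynomials on $W$ of degree at most $N$, where $N\ge1$, and put $E=\bbk\oplus W\oplus P^{c}$. On the points $(t,w,v_1,\dots,v_c)$ of $E$, define
\[
 z_i=t^Nv_i(w/t),\qquad i=1,\dots,c.
\]
These are forms of degree $N+1$. For each $i$ and each homogeneous $g\in P$ of degree $j\ge1$, consider the linear vector field that moves only $v_i$, with velocity $jtg-\partial_wg\in P$. These fields span an abelian Lie algebra $\ah$ of dimension $c(\dim P-1)$, whose stabilisers are trivial where $t\ne0$. By Euler's identity, $\ah$ kills the $z_i$. The differentials of $t$, of the coordinates of $w$, and of the $z_i$ are independent wherever $(t,w)\ne0$. So Lemma~\ref{lm:basis} gives $\bbk[E]^\ah=\bbk[t,w,z]$.

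Next, take a nilpotent $\delta\in\mathfrak{gl}(W)$ and non-zero forms $g_1,\dots,g_c\in P$ of degree $N$. Let $\xi$ be the sum of the natural action of $\delta$ on $E$ and the vector field that moves each $v_i$ with velocity $tg_i$. The first summand normalises $\ah$ and kills the $z_i$. The second commutes with $\ah$. Hence $\n=\bbk\xi+\ah$ is a Lie algebra of nilpotent operators with trivial generic stabiliser, and
\[
 \xi=\delta+t\sum_ig_i(w)\,\partial/\partial z_i\quad\text{on}\quad\bbk[t,w,z].
\]

Finally, let $\h\subset\mathfrak{gl}(E)$ be any Lie algebra with trivial generic stabiliser, and put $\q=\h\ltimes E^*$. The projection $\q^*=\h^*\oplus E\to E$ is equivariant. At a generic point, the vector fields of the abelian ideal $E^*$ span $\h^*$, and likewise over $A$. Therefore $\ind\q=l(E)$, and the rings $R$ and $R_A$ are the same for the $\q$-module $\q^*$ as for the $\h$-module $E$. Bases of $M$ and jets of invariants pull back from $E$ to $\q^*$. It thus suffices to work with $E$.

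\begin{ex}\label{ex:jets}
Fix $m\ge1$. Let $W=\bbk^4$ have coordinates $a_1,a_2,b_1,b_2$, and put
\[
 \delta=a_2\,\partial/\partial b_1-a_1\,\partial/\partial b_2,\qquad f=a_1b_1+a_2b_2 .
\]
Take $c=1$, $N=2m$, $g_1=f^m$, and $\h=\n$. Then $\q$ is nilpotent, $l=5$, and $\xi=\delta+tf^m\partial/\partial z$. The functions $t,a_1,a_2,f$ are invariants.

We check $(\ast_m)$. Let a prime denote the value of a function at $x+y$, and put
\[
 \ell=a_1'b_1+a_2'b_2,\qquad \sigma=b_2b_1'-b_1b_2',\qquad
 \Phi=z'-z-t'\sigma\,\frac{(f')^m-(f'-\ell)^m}{\ell}.
\]
Here $\Phi$ is a polynomial, and $\sigma$, $f'-\ell$, and $\Phi$ lie in $I$. Since $\tilde\xi\sigma=\ell$ and $\tilde\xi\ell=0$, we get $\tilde\xi\Phi=t'(f'-\ell)^m\in I^m$. Also, $\ah$ kills $\Phi$. So $\Phi$ is an $m$-jet of an invariant, with linear part
\[
 \omega=\dd z-tf^{m-1}(b_2\,\dd b_1-b_1\,\dd b_2).
\]
The forms $\dd t,\dd a_1,\dd a_2,\dd f,\omega$ are independent wherever $(a_1,a_2)\ne0$, so they are a basis of $M$. By Theorem~\ref{thm:ideal}, $\bbk[\qm^*]^{\qm^u}$ is a polynomial ring.

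On the other hand, $\delta$ belongs to an $\mathfrak{sl}_2$ that acts on $W$ and kills $f$. Hence $f^m\notin\delta(\bbk[W])$, and no invariant of degree at most $2m+1=\deg z$ involves $z$. The invariants
\[
 a_1z+tb_2f^m,\qquad a_2z-tb_1f^m
\]
have degree $2m+2$, so they are linearly independent modulo the decomposable elements. Together with $t,a_1,a_2,f$, they give six members of a minimal generating system of $R$. Since $\trdeg R\le5$, the ring $R=\bbk[\q^*]^\q$ is not polynomial. This proves Theorem~\ref{thm:B}{\sf (iii)}.
\end{ex}

\begin{ex}\label{ex:krull}
Take $W=\bbk^3$, $c=3$, $N=6$, $\delta=0$, and $g_i=w_i^6$. Let $h$ be the diagonal vector field with eigenvalue $1$ on $t,w_1,w_2,w_3$ and $-11$ on the coordinates of $P^3$. Its eigenvalue on $z_i$ is $-5$. It normalises $\n$, and $\h=\bbk h+\n$ has trivial generic stabiliser. Here $l=5$.

We claim that $R=\bbk$. The ring $\bbk[E]^\n$ is the kernel of $D=\sum w_i^6\,\partial/\partial z_i$ on $\bbk[t,w,z]$. The latter ring is free over $\bbk[w_i^6,z_i]$, with a basis of monomials in $t$ and $w$. On $\bbk[w_i^6,z_i]$, the derivation $D$ is the raising operator of an $\mathfrak{sl}_2$. So a non-zero element of its kernel that has degree $j$ in the $w_i^6$ and $j'$ in the $z_i$ satisfies $j\ge j'$. Its $h$-eigenvalue is $6j-5j'\ge j$. Hence $h$ has only positive eigenvalues on the non-constant homogeneous $\n$-invariants, which proves the claim. In particular, $R$ is a polynomial ring and $\pi(\Omega)$ is trivially big.

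Put $u_1=w_2^6z_3-w_3^6z_2$, define $u_2$ and $u_3$ cyclically, and let $p_i=w_i^6u_i$. These are $\n$-invariants, with $h$-eigenvalues $1$ and $7$ respectively, and $p_1+p_2+p_3=0$. The form
\[
 p_1\,\dd p_2-p_2\,\dd p_1=p_2\,\dd p_3-p_3\,\dd p_2
\]
is divisible by $(w_1w_2w_3)^5$. The quotient $\omega$ is horizontal for $\h$, is invariant under $\n$, and has $h$-eigenvalue $14-15=-1$. For $A=\bbk[\eps]/(\eps^{m+1})$, the function $F=\omega(x_0;x_1)$ is therefore killed by $\n_A+\m h$. Thus the seven linearly independent functions
\[
 tF,\qquad w_iF,\qquad u_iF\qquad(i=1,2,3)
\]
belong to $R_A$. They have weight $1$, and the part of $R_A$ of weight $0$ is $\bbk$. So they are linearly independent modulo the decomposable elements. But $\sum_i(w_iF)^6(u_iF)=0$. Consequently, $\bbk[\qm^*]^{\qm}$ is not a polynomial ring for any $m\ge1$, although $\bbk[\q^*]^\q=\bbk$.

Moreover, $\trdeg R_A=\ind\qm$ in this example. Indeed, $\n_A+\m h$ consists of nilpotent operators, so its invariants have transcendence degree $\ind\qm+1$. Each $h$-eigenvector among them becomes an element of $R_A$ after multiplication by a power of $t$ or of $F$. Since $tF\in R_A$, they all lie in the field $(\Frac R_A)(t)$. Hence Theorem~\ref{thm:main}{\sf (ii)} is not a consequence of a count of transcendence degrees: the polynomiality of $R_A$ is essential there.
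\end{ex}

\end{document}
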